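\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pois}{\operatorname{Pois}}

\title{A Stopping-Time Proof of Asymptotic Approximation Guarantees for
Continuous-Review Lost-Sales and Dual-Sourcing Inventory Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lost-sales and dual-sourcing systems under continuous review, with
Poisson demand and a lead time that grows in proportion to the lost-sales
penalty or the express premium. Tong and Xu~\cite{TongXu} gave
computer-assisted proofs of three asymptotic factors: $1.248977$ for the better
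of base-stock and constant-order policies, $1.599528$ for the better of
dual-index and tailored base-surge policies, and $1.248977$ for the latter pair
when the backorder penalty is large enough. We give a short proof of all three
that can be checked by hand. It yields the factor $1.247$ for lost sales and
$\sqrt2$ for dual sourcing, and it shows that a backorder penalty of $800$
times the holding cost is large enough. One lower bound serves both models:
asymptotically, no policy costs less than the best base-stock or dual-index
policy would if lost sales or express units were charged at half price. The
bound comes from reading demand backward in time up to a stopping time.
Evaluating the constants takes two rows of a normal table.
\end{abstract}

\section{Introduction}

An inventory system with a long lead time has to commit its supply before it
sees demand. Two standard models differ in what happens when that supply falls
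short. In the \emph{lost-sales model}, a customer who finds no stock leaves and
the firm pays a penalty. In the \emph{dual-sourcing model}, the customer waits
at a cost per unit of time, and the firm may pay an \emph{express premium} to
obtain units from a faster supplier. An optimal decision can depend on the due
date of every outstanding order, so simple policies are of interest.

Each model has a policy that reacts to every sale and a policy that orders at a
steady rate. For lost sales these are the \emph{base-stock} (BS) and
\emph{constant-order} (CO) policies. For dual sourcing they are the
\emph{dual-index} (DI) and \emph{tailored base-surge} (TBS) policies.
Xin~\cite{Xin} let the lead time grow in proportion to the lost-sales penalty
or the express premium, and proved that the better policy of each pair is then
asymptotically within a factor $1.79$ of optimal. Tong and
Xu~\cite[Theorem~2.1]{TongXu} reduced this to $1.248977$ for lost sales and
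$1.599528$ for dual sourcing. They also showed that the smaller factor applies
to dual sourcing beyond an unspecified backorder penalty.

\subsection{Contributions and comparison with Tong and Xu}

We give a simpler proof of the theorem of Tong and Xu, in the stronger form
shown in Table~\ref{tab:comparison}.

Their proof has three branches. The lost-sales branch passes to a reflected
Brownian relaxation, derives twelve linear inequalities by validated
quadrature, and tests thirteen vertices on one hundred parameter cells. The
dual-sourcing branch certifies 106 case bounds, some of which sum over
$390{,}625$ rectangles. The large-penalty branch combines a signed recursion,
grid refinement, and compactness.

We replace these branches by the \emph{half-price bound} of
Theorem~\ref{thm:half}. Its proof has two steps. First, every stopping time of
the time-reversed demand gives a linear inequality between mean stock, mean
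backlog, and the rate of lost sales or express deliveries. Second, we stop when
the conditional probability of a shortfall drops to a prescribed level. The
demand not yet read has a standard deviation proportional to $\sqrt{1-\tau}$,
where $\tau$ is the fraction of the lead time already read. After the estimate
$\sqrt{1-\tau}\le1-\tau/2$, all terms involving $\tau$ cancel, so its
distribution is never computed. The slope $1/2$ in this estimate is the half
price.

The upper and lower bounds are then values of the same function at two
arguments, and monotonicity reduces their comparison to one parameter value.
The argument needs no process-level limit, no relaxed control problem, and no
computer. From inventory theory it uses only the exact cost formulas of the
four policies.

\begin{table}[htbp]
\centering\small
\caption{Asymptotic factors. Here $p$ is the backorder penalty and $\alpha$ is
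the proportionality constant. The earlier dual-sourcing results assume
$\alpha p\ge1$; ours do not.}
\label{tab:comparison}
\begin{tabular}{@{}lllll@{}}
\toprule
Model & Policies & \cite{Xin} & \cite{TongXu} & This paper\\\midrule
Lost sales & BS or CO & 1.79 & 1.248977 & 1.247\\
Dual sourcing & DI or TBS & 1.79 & 1.599528 & $\sqrt2$ (DI alone)\\
Dual sourcing, $p\ge p_0$ & DI or TBS & 1.79 & 1.248977 (some $p_0$)
 & 1.2489 ($p_0=800$)\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}

\paragraph{Lost-sales inventory.}
The queueing formula for the BS cost goes back to Karush~\cite{Karush}.
Reiman~\cite{Reiman} compared BS with CO under proportional growth, and
Xin~\cite{Xin} compared both with the optimum. Hu~\cite{Hu} proved that BS
alone has the tight factor $\sqrt2$ over all finite parameter values, using a
potential function on the units in stock and in transit. Our $\sqrt2$ bound for
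DI is an asymptotic dual-sourcing counterpart of that result.

\paragraph{Dual sourcing.}
Moinzadeh and Schmidt~\cite{MS} and Song and Zipkin~\cite{SZ} developed the
exact analysis of continuous-review DI policies. TBS policies are due to Allon
and Van Mieghem~\cite{AVM}. Xin and Goldberg~\cite{XG18} proved their
asymptotic optimality in periodic review when only the lead time grows.

\paragraph{Lower-bound methods.}
Comparison with a solvable system at a reduced penalty appears in Janakiraman,
Seshadri, and Shanthikumar~\cite{JSS} and in~\cite{Xin}, where the solvable
system is a newsvendor. Xin and Goldberg~\cite{XG16,XG18} exploit the fact that
deliveries in a lead-time window are fixed when it opens. The closest precursor
of our Lemma~\ref{lem:balance} is~\cite[Lemma~4.1]{TongXu}. From it we take the
ideas of weighting the inventory balance by a demand event and of enlarging
that event to one determined by later demand. Tong and Xu use the enlargement
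to charge backlog at a few dates. We use it to charge lost sales or express
deliveries throughout the window, as in the proof of Wald's identity.
Lemma~\ref{lem:shape} is an instance of the crossing criterion of Karlin and
Novikoff~\cite{KN}, and we claim no novelty for the truncated-normal facts it
contains.

\paragraph{Organization.}
Section~\ref{sec:models} contains the models, the theorem, and the policy
costs. Section~\ref{sec:ls} proves the half-price bound and the lost-sales
factor. Section~\ref{sec:ds} deduces the two dual-sourcing factors, and
Section~\ref{sec:num} records some numerical consequences.

\section{Models and main results}\label{sec:models}

The models are those of~\cite{Xin,TongXu}. Unit requests arrive as a Poisson
process $D$ of rate $\lambda>0$, and holding one unit costs one per unit of
time. For a cumulative process such as $D$, put $D(s,t]=D(t)-D(s)$. We write
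$w^\pm=\max\{\pm w,0\}$ and $\E[X;A]=\E[X\mathbf1_A]$.

A policy is \emph{admissible} if demand and orders are adapted to a filtration
$(\mathcal F_t)$ such that demand after $t$ is independent of $\mathcal F_t$,
and if expected orders are finite on bounded intervals. Randomized and
nonstationary policies are allowed. The system starts empty, paths are
right-continuous, and neither disposal nor cancellation is possible. The
infimum of the long-run average cost $C(\pi)$ is denoted by $\OPT$ over all
admissible policies and by $C^*_{\rm P}$ over a family $\rm P$.

\subsection{Lost-sales model and policies}

Orders take time $L>0$ to arrive. Let $I(t)\ge0$ be the stock on hand and
$Y(t)$ the number of requests lost by time $t$. Each lost request costs $c>0$,
so
\[
 C(\pi)=\limsup_{T\to\infty}\frac1T\,\E\left[\int_0^TI(t)\,dt+cY(T)\right].
\]
This penalty is called $p$ in~\cite{Xin,TongXu}. We call it $c$ because it
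plays the part of the express premium. A BS policy keeps stock plus outstanding
orders equal to an integer $U\ge0$. A CO policy orders one unit every $1/r$
time units, where $0<r<\lambda$.

\subsection{Dual-sourcing model and policies}

Express orders take time $L_E\ge0$ and cost $c>0$ per unit. Regular orders take
time $L_E+L$, and their price is normalized to zero. Now $I(t)$ is stock minus
backlog, and each backlogged unit costs $p>0$ per unit of time. With $Q_E(T)$
the number of express units ordered by time $T$,
\[
 C(\pi)=\limsup_{T\to\infty}\frac1T\,
 \E\left[\int_0^T\bigl(I(t)^++pI(t)^-\bigr)\,dt+cQ_E(T)\right].
\]
In this model $Y(t)\le Q_E(t)$ denotes the express units delivered by time $t$.

A DI policy keeps $I$ plus all outstanding orders equal to an integer $S$. It
sends a replacement order to the express supplier exactly when $U$ regular
orders are still more than $L_E$ away from delivery. A TBS policy places a
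regular unit order every $1/r$ time units. It uses express orders to keep $I$
plus the orders due within $L_E$ at or above an integer $S$.

To treat the models together, we set $p=\infty$ in the lost-sales model, where
$I^-=0$, and use the convention $\infty\cdot0=0$.

\subsection{Approximation guarantees}

Throughout, $L=\alpha c$ and $c\to\infty$, while $\alpha$, $\lambda$, $p$, and
$L_E$ stay fixed.

\begin{theorem}\label{thm:main}
Let $r_0=1.247$. The following hold for all $\alpha,\lambda>0$ and $L_E\ge0$.
\begin{enumerate}
\item[(a)] In the lost-sales model,
\[
 \limsup_{c\to\infty}\frac{\min\{C^*_{\rm BS},C^*_{\rm CO}\}}{\OPT}\le r_0.
\]
\item[(b)] In the dual-sourcing model with any $p>0$,
\[
 \limsup_{c\to\infty}\frac{C^*_{\rm DI}}{\OPT}\le\sqrt2.
\]
\item[(c)] In the dual-sourcing model with $p>2.43$,
\[
 \limsup_{c\to\infty}\frac{\min\{C^*_{\rm DI},C^*_{\rm TBS}\}}{\OPT}
 \le\frac{r_0}{\sqrt{1-2.43/p}}.
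\]
The right side is less than $1.2489$ when $p\ge800$.
\end{enumerate}
\end{theorem}

None of the bounds depends on $\alpha$. Since $r_0<1.2489<1.248977$ and
$\sqrt2<1.599528$, they imply all three assertions
of~\cite[Theorem~2.1]{TongXu}.

\subsection{Policy costs and normal comparison functions}

Put
\[
 \mu=\lambda L,\qquad k=\frac1{2\alpha}=\frac{c}{2L}.
\]
Let $Z$ be standard normal, with density $\phi$ and distribution function
$\Phi$. For $\beta\in\R$, let $Z_\beta$ have the law of $Z$ given $Z\le\beta$,
and put $X_\beta=\beta-Z_\beta\ge0$. Integration by parts gives
\[
 v(\beta):=-\E[Z_\beta]=\frac{\phi(\beta)}{\Phi(\beta)},\qquad
 u(\beta):=\E[X_\beta]=\beta+v(\beta),\qquad
 \operatorname{Var}X_\beta=1-u(\beta)v(\beta).
\]
Thus $u,v>0$ and $uv<1$. Differentiation gives
\begin{equation}\label{eq:derivatives}
 v'=-uv<0,\qquad u'=1-uv>0.
\end{equation}
Since $v(\beta)>-\beta$, the function $v$ decreases from $\infty$ to $0$. For
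$0<p\le\infty$ and $\kappa>0$, define
\[
 u_p(\beta)=\inf_{s\in\R}\E\left[(s-Z_\beta)^++p(Z_\beta-s)^+\right],\qquad
 G_p(\kappa)=\inf_{\beta\in\R}\{u_p(\beta)+\kappa v(\beta)\}.
\]
The choice $s=\beta$ shows that $u_p\le u$. When $p=\infty$ we must take
$s\ge\beta$, so $u_\infty=u$. We abbreviate $G_\infty$ to $G$.

Both $u_p$ and $G_p$ are positive. For $u_p$ this holds because $Z_\beta$ has a
bounded density. For $G_p$, note that $v(\beta)\ge v(0)$ if $\beta\le0$. If
$\beta\ge0$, the density of $Z_\beta$ is below one, so $\E|Z_\beta-s|\ge1/4$
and $u_p(\beta)\ge\min\{1,p\}/4$.

We use the following exact costs; see~\cite{Karush,SZ,Xin}. They are also
collected in~\cite[Section~2.4]{TongXu}. Let $N_1$ be $\Pois(\mu)$ conditioned
to be at most $U$, and let $N_2$ be $\Pois(\lambda L_E)$. Let $I_r$ have the
time-average law of CO inventory, which is the number in a D/M/1 queue. Its
mean is $1/w$, where $w>0$ solves $r=\lambda(1-e^{-w})/w$. With these variables
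independent, the costs are
\begin{align*}
 \text{BS:}\quad&\lambda c\,\Prb(N_1=U)+\E[U-N_1],\\
 \text{DI:}\quad&\lambda c\,\Prb(N_1=U)
   +\E\left[(S-N_1-N_2)^++p(S-N_1-N_2)^-\right],\\
 \text{CO:}\quad&c(\lambda-r)+\E[I_r],\\
 \text{TBS:}\quad&c(\lambda-r)+\E\left[(S+I_r-N_2)^++p(S+I_r-N_2)^-\right].
\end{align*}

\begin{lemma}\label{lem:upper}
As $c\to\infty$,
\begin{align*}
 \limsup\frac{C^*_{\rm BS}}{\sqrt\mu}&\le G(2k),&
 \limsup\frac{C^*_{\rm CO}}{\sqrt\mu}&\le2\sqrt k,\\
 \limsup\frac{C^*_{\rm DI}}{\sqrt\mu}&\le G_p(2k),&
 \limsup\frac{C^*_{\rm TBS}}{\sqrt\mu}&\le2\sqrt k.
\end{align*}
\end{lemma}

\begin{proof}
Take $U=\lfloor\mu+\beta\sqrt\mu\rfloor$ and $S=\lfloor\mu+s\sqrt\mu\rfloor$.
By the central limit theorem, $(N_1-\mu)/\sqrt\mu$ converges in law to
$Z_\beta$. Its second moments are bounded, so expectations of Lipschitz
functions converge too. The local limit theorem gives
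$\sqrt\mu\,\Prb(N_1=U)\to v(\beta)$. Since $\lambda c=2k\mu$ and $\E[N_2]$ is
fixed, the BS and DI bounds follow on optimizing over $\beta$ and $s$.

For CO, take $w=\sqrt{2/(\lambda c)}$. Then $\lambda-r\le\lambda w/2$, so the
cost is at most $\lambda cw/2+1/w=\sqrt{2\lambda c}=2\sqrt{k\mu}$. TBS with the
same rate and $S=0$ costs at most $p\lambda L_E$ more.
\end{proof}

\section{The lost-sales approximation}\label{sec:ls}

We show that the normalized optimal cost is asymptotically at least $G_p(k)$,
and then compare $G(k)$ with $\min\{G(2k),2\sqrt k\}$. Backlog adds just one
term to the lower-bound argument, so Sections~\ref{sec:balance}
and~\ref{sec:half} cover both models.

\subsection{Reading demand backward}\label{sec:balance}

Fix the model parameters and a policy $\pi$ of finite cost. Choose a sequence
of horizons $T\to\infty$ along which the limits
\[
 x=\lim\frac1{T\sqrt\mu}\int_0^T\E[I(t)^+]\,dt,\quad
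 z=\lim\frac1{T\sqrt\mu}\int_0^T\E[I(t)^-]\,dt,\quad
 y=\lim\frac{L\,\E[Y(T)]}{T\sqrt\mu}
\]
exist. We call $(x,z,y)$ a \emph{mean triple} of $\pi$. It has $z=0$ for lost
sales, and in both models
\begin{equation}\label{eq:cost}
 C(\pi)/\sqrt\mu\ge x+pz+2ky.
\end{equation}
Let $(N_a)_{0\le a\le1}$ be a Poisson process of rate $\mu$, and put
$W_a=(N_a-\mu a)/\sqrt\mu$.

\begin{lemma}\label{lem:balance}
For every mean triple and every stopping time $\tau$ of $N$ with values in
$[0,1]$,
\[
 \E[W_1;\tau=1]\le z+(x-z)\,\Prb(\tau=1)+y\,\E[\tau;\tau<1].
\]
\end{lemma}

\begin{proof}
Fix $t\ge L$, and realize $N_a$ as the number of requests in $[t-aL,t)$. For
each fixed $a$, the path of $N$ on $[0,a]$ is almost surely determined by
demand after time $t-aL$. It is therefore independent of $\mathcal F_{t-aL}$.
Put $q=\Prb(\tau=1)$ and $\xi=\mathbf1_{\{\tau=1\}}-q$.

Let $R$ count deliveries from the regular supplier, or from the only supplier
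in the lost-sales model. In both models,
\[
 D(t-L,t]=\bigl(I(t-L)+R(t-L,t]\bigr)-I(t)+Y(t-L,t].
\]
Multiply by $\xi$ and take expectations. The left side gives
$\sqrt\mu\,\E[W_1;\tau=1]$. We treat the three terms on the right in turn.

The first term is $\mathcal F_{t-L}$-measurable, since these deliveries were
ordered by time $t-L$. It is independent of the mean-zero variable $\xi$ and
contributes nothing. For the second, $-q\le\xi\le1-q$ gives
$-\xi I(t)\le qI(t)^++(1-q)I(t)^-$.

Split the third term into the $n$ nonnegative pieces
\[
 Y_j(t)=Y\bigl(t-(j+1)L/n,\ t-jL/n\bigr],\qquad 0\le j<n.
\]
We have $\xi\le\mathbf1_{\{\tau>j/n\}}-q$. The event $\{\tau>j/n\}$ is
independent of $\mathcal F_{t-jL/n}$, and hence of $Y_j(t)$. So
$\E[\xi Y_j(t)]\le\Prb(j/n<\tau<1)\,\E[Y_j(t)]$. Altogether,
\[
 \sqrt\mu\,\E[W_1;\tau=1]\le q\,\E[I(t)^+]+(1-q)\,\E[I(t)^-]
 +\sum_{j=0}^{n-1}\Prb(j/n<\tau<1)\,\E[Y_j(t)].
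\]
The left side and the probabilities do not depend on $t$. Integrate over
$t\in[L,T]$, using $\int_L^TY_j(t)\,dt\le(L/n)Y(T)$. Divide by $T\sqrt\mu$ and
pass to the limit along the chosen horizons. This gives
\[
 \E[W_1;\tau=1]\le qx+(1-q)z+\frac yn\sum_{j=0}^{n-1}\Prb(j/n<\tau<1).
\]
As $n\to\infty$, the last term tends to
$y\int_0^1\Prb(a<\tau<1)\,da=y\,\E[\tau;\tau<1]$.
\end{proof}

\subsection{The half-price bound}\label{sec:half}

Lemma~\ref{lem:upper} bounds the BS and DI costs by $G_p(2k)$. Halving $c$ at a
fixed lead time would turn that bound into $G_p(k)$.

\begin{theorem}\label{thm:half}
In both models, $\liminf_{c\to\infty}\OPT/\sqrt\mu\ge G_p(k)$.
\end{theorem}

\begin{proof}
The lower limit is finite by Lemma~\ref{lem:upper}. Take a sequence
$c\to\infty$ attaining it, and policies of cost at most $\OPT+1$. By
\eqref{eq:cost} their mean triples are bounded. Pass to a subsequence on which
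they converge, and let $(x,z,y)$ now denote the limit. We must show that
$x+pz+2ky\ge G_p(k)$.

Fix any $\beta$ with $v:=v(\beta)>2y$, and put $s=x-z-v$. We claim that
\begin{equation}\label{eq:claim}
 \E[(Z_\beta-s)^+]\le z.
\end{equation}
Adding $\E[s-Z_\beta]=s+v=x-z$ to \eqref{eq:claim} gives
$\E[(s-Z_\beta)^+]\le x$. The two inequalities imply
$x+pz\ge u_p(\beta)\ge G_p(k)-kv$, also when $p=\infty$ and $z=0$. Letting
$v\downarrow2y$ then proves the theorem.

Inequality \eqref{eq:claim} is trivial if $s\ge\beta$, so assume $s<\beta$. Put
\[
 \theta=1-\Phi(\beta),\qquad
 f(w)=(1-\theta)w^++\theta w^-=w\,(\mathbf1_{\{w>0\}}-\theta).
\]
For every real $b$ we have
$\E[(Z-b)(\mathbf1_{\{Z>\beta\}}-\theta)]=\phi(\beta)=(1-\theta)v$. Taking
$b=\beta$, and then $b=s$ together with
$\mathbf1_{\{Z>s\}}=\mathbf1_{\{Z>\beta\}}+\mathbf1_{\{s<Z\le\beta\}}$, we get
\begin{equation}\label{eq:normal}
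 \E[f(Z-\beta)]=(1-\theta)v,\qquad
 \E[f(Z-s)]=(1-\theta)\bigl(v+\E[(Z_\beta-s)^+]\bigr).
\end{equation}

\emph{The stopping time.}
Let $(\mathcal G_a)$ be the filtration generated by $N$. Put $A=\{W_1>s\}$ and
$M_a=\Prb(A\mid\mathcal G_a)=h(a,N_a)$, where
\[
 h(a,n)=\Prb\bigl(n+\Pois(\mu(1-a))>\mu+s\sqrt\mu\bigr).
\]
The function $h$ is continuous in $a\in[0,1]$ and nondecreasing in $n$. Hence
$M$ is right-continuous and jumps only upward. For large $\mu$ we have
$M_0>\theta$, because $s<\beta$. Let $\tau$ be the first time that
$M_a\le\theta$, and put $\tau=1$ if there is no such time. At such a first time
$M$ equals $\theta$, whereas $M_1=\mathbf1_A\in\{0,1\}$. Consequently,
\[
 M_\tau=\theta\ \text{ on }\{\tau<1\},\qquad W_1>s\ \text{ on }\{\tau=1\}.
\]

\emph{The stopped paths.}
On $\{\tau<1\}$, the strong Markov property shows that $N_1-N_\tau$ is
conditionally $\Pois(\mu(1-\tau))$ given $\mathcal G_\tau$, and that
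$\mathbf1_A-\theta$ has conditional mean zero. The variable
$\Delta=W_1-W_\tau-\beta\sqrt{1-\tau}$ differs from $W_1-s$ by a
$\mathcal G_\tau$-measurable quantity. On this event, therefore,
\begin{align*}
 \E[f(W_1-s)\mid\mathcal G_\tau]
 &=\E[(W_1-s)(\mathbf1_A-\theta)\mid\mathcal G_\tau]
  =\E[\Delta\,(\mathbf1_A-\theta)\mid\mathcal G_\tau]\\
 &\le\E[f(\Delta)\mid\mathcal G_\tau]
  =\sqrt{1-\tau}\;\gamma\bigl(\mu(1-\tau)\bigr),
\end{align*}
where $\gamma(m)=\E\bigl[f\bigl((\Pois(m)-m)/\sqrt m-\beta\bigr)\bigr]$. We
have $0\le\gamma\le1+|\beta|$. The central limit theorem and \eqref{eq:normal}
give $\gamma(m)\to(1-\theta)v$ as $m\to\infty$. Treating $a\le\mu^{-1/2}$ and
$a>\mu^{-1/2}$ separately shows that
\[
 \sup_{0<a\le1}\sqrt a\,\bigl|\gamma(\mu a)-(1-\theta)v\bigr|\longrightarrow0.
\]
Since $\sqrt{1-\tau}\le1-\tau/2$, we obtain
\begin{equation}\label{eq:stopped}
 \frac{\E[f(W_1-s);\tau<1]}{1-\theta}
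 \le v\,\Prb(\tau<1)-\frac v2\,\E[\tau;\tau<1]+o(1).
\end{equation}

\emph{The remaining paths.}
On $\{\tau=1\}$ we have $f(W_1-s)=(1-\theta)(W_1-s)$. Apply
Lemma~\ref{lem:balance} to the converging mean triples, and use $x-z-s=v$ and
$y<v/2$:
\begin{equation}\label{eq:remaining}
 \frac{\E[f(W_1-s);\tau=1]}{1-\theta}
 \le z+v\,\Prb(\tau=1)+\frac v2\,\E[\tau;\tau<1]+o(1).
\end{equation}

The sum of \eqref{eq:stopped} and \eqref{eq:remaining} is
$\E[f(W_1-s)]/(1-\theta)\le z+v+o(1)$. By the central limit theorem and
\eqref{eq:normal}, the left side tends to $v+\E[(Z_\beta-s)^+]$. This proves
\eqref{eq:claim}.
\end{proof}

\subsection{Monotonicity and the uniform factor}

What remains concerns only the normal distribution. Define
\[
 \varepsilon(\beta)=\frac{\operatorname{Var}X_\beta}{u(\beta)^2},\qquad
 \rho_p(\beta)=\frac{u_p(\beta)}{u(\beta)}\in(0,1].
\]
Both ratios measure the spread of $X_\beta$ relative to its mean.

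\begin{lemma}\label{lem:shape}
The functions $\varepsilon$ and $\rho_p$ are nonincreasing. Moreover,
$\varepsilon<1$ and $(uv)'<0$.
\end{lemma}

\begin{proof}
The variable $X_\beta/u(\beta)$ has mean one. Its density $g_\beta(w)$ is
proportional to $\exp(\beta u(\beta)w-u(\beta)^2w^2/2)$ on $w\ge0$. Let
$\beta'>\beta$. Since $u$ is increasing, $\log(g_{\beta'}/g_\beta)$ is a
quadratic polynomial with negative leading coefficient. It is positive
somewhere, because both densities integrate to one, so it has real roots
$w_1<w_2$.

Let $F$ be convex on $\R$ with at most quadratic growth, and let $\ell$ be the
affine function that agrees with $F$ at $w_1$ and $w_2$. Then
$(F-\ell)(g_{\beta'}-g_\beta)\le0$ everywhere. Also
$\int\ell\,(g_{\beta'}-g_\beta)=0$, since the masses and means agree. Hence
$\int Fg_{\beta'}\le\int Fg_\beta$. The choice $F(w)=(w-1)^2$ gives the
monotonicity of $\varepsilon$. The choice $F(w)=(w-b)^++p(w-b)^-$, followed by
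the infimum over $b$, gives that of $\rho_p$ for finite $p$; and
$\rho_\infty=1$.

The same argument applies with the exponential density $e^{-w}$ in place of
$g_\beta$. For $F(w)=(w-1)^2$ the inequality is strict and reads
$\varepsilon<1$. Finally, \eqref{eq:derivatives} gives
$(uv)'=u^2v(\varepsilon-1)<0$.
\end{proof}

For $\kappa>0$, the function $u+\kappa v$ tends to infinity as
$\beta\to\pm\infty$. Its derivative $1-(1+\kappa)uv$ is strictly increasing. It
therefore has a unique minimizer $\beta_\kappa$, determined by
\begin{equation}\label{eq:foc}
 u(\beta_\kappa)\,v(\beta_\kappa)=\frac1{1+\kappa}.
\end{equation}
As $0<uv<1$ and $(uv)'<0$, the map $\kappa\mapsto\beta_\kappa$ is a smooth
increasing bijection from $(0,\infty)$ onto $\R$. Define the \emph{cutoff}
$k_0$ by $\beta_{k_0}=0.23$.

\begin{lemma}\label{lem:factor}
We have $k_0<0.7142$, and
\[
 G(2\kappa)\le r_0G(\kappa)\quad\text{for }\kappa\ge k_0,\qquad
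 2\sqrt\kappa\le r_0G(\kappa)\quad\text{for }\kappa\le k_0.
\]
\end{lemma}

\begin{proof}
Since $\beta_\kappa$ is a minimizer, $G'(\kappa)=v(\beta_\kappa)$. At
$\beta_\kappa$, equation \eqref{eq:foc} gives $\kappa v=(1-uv)/u=\varepsilon u$.
Hence
\[
 G(\kappa)=\beta_\kappa+\frac1{u(\beta_\kappa)},\qquad
 \frac{d\log G}{d\log\kappa}=\frac{\kappa v}{u+\kappa v}
 =\frac{\varepsilon(\beta_\kappa)}{1+\varepsilon(\beta_\kappa)}.
\]
By Lemma~\ref{lem:shape}, this derivative is nonincreasing and less than $1/2$.
So $G(2\kappa)/G(\kappa)$ is nonincreasing and $\sqrt\kappa/G(\kappa)$ is
increasing. It suffices to check both inequalities at $\kappa=k_0$.

To five decimal places,
\[
 \phi(0.23)=0.38853,\quad\Phi(0.23)=0.59095,\quad
 \phi(0.86)=0.27562,\quad\Phi(0.86)=0.80511.
\]
Thus $0.6574<v(0.23)<0.6575$ and $v(0.86)<0.3424$. It follows that
\begin{align*}
 k_0&<\frac1{0.8874\cdot0.6574}-1<0.7142,\\
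 2\sqrt{k_0}&<1.6903,\\
 G(2k_0)&\le0.86+(1+2k_0)\,v(0.86)<0.86+2.4284\cdot0.3424<1.6915,\\
 r_0G(k_0)&>1.247\,(0.23+1/0.8875)>1.6918.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:upper} and Theorem~\ref{thm:half}, the upper limit is at most
$\min\{G(2k),2\sqrt k\}/G(k)$. Lemma~\ref{lem:factor} bounds this by $r_0$.
\end{proof}

\section{The dual-sourcing approximation}\label{sec:ds}

Now $p$ is finite. In view of Lemma~\ref{lem:upper} and Theorem~\ref{thm:half},
we need only compare $G_p(2k)$ and $2\sqrt k$ with $G_p(k)$.

\subsection{All backorder penalties}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Given $\beta$, choose $\beta'>\beta$ with $v(\beta')=v(\beta)/\sqrt2$. The
product $u_pv=\rho_p\,uv$ is nonincreasing by Lemma~\ref{lem:shape}, so
$u_p(\beta')\le\sqrt2\,u_p(\beta)$. Therefore
\[
 G_p(2k)\le u_p(\beta')+2kv(\beta')\le\sqrt2\,\bigl(u_p(\beta)+kv(\beta)\bigr).
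\]
The infimum over $\beta$ gives $G_p(2k)\le\sqrt2\,G_p(k)$.
\end{proof}

\subsection{Large backorder penalties}

At a given $\beta$, allowing backlog multiplies the inventory cost by
$\rho_p(\beta)$. Dividing by this ratio brings us back to
Lemma~\ref{lem:factor}. We need one estimate of its size.

\begin{lemma}\label{lem:rho}
For every $\beta$, we have $\rho_p(\beta)\ge1-1/(p\,u(\beta)v(\beta))$.
\end{lemma}

\begin{proof}
The infimum $u_p(\beta)=\inf_b\E[(X_\beta-b)^++p(X_\beta-b)^-]$ is attained at
the quantile $b>0$ with $\Prb(X_\beta>b)=p/(1+p)$. Hence
$u_p(\beta)\ge u(\beta)-b$. Since $(\log\Phi)'=v$ is decreasing,
\[
 b\,v(\beta)\le\log\frac{\Phi(\beta)}{\Phi(\beta-b)}=\log(1+1/p)\le1/p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $\beta$, and write $u$, $v$, $\rho$ for $u(\beta)$, $v(\beta)$,
$\rho_p(\beta)$. Put $\kappa=k/\rho$, and define $\kappa'$ by
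$\beta=\beta_{2\kappa'}$. Then
\[
 J:=u_p(\beta)+kv=\rho\,(u+\kappa v)\ge\rho\,G(\kappa).
\]
We argue according to which of $\kappa$, $\kappa'$, and $k_0$ is largest.

If $\kappa$ is largest, then $\beta_{2\kappa}\ge\beta$, so
$\rho_p(\beta_{2\kappa})\le\rho$. Using $\beta_{2\kappa}$ in the definition of
$G_p(2k)$ gives
\[
 G_p(2k)\le\rho\,G(2\kappa)\le r_0\rho\,G(\kappa)\le r_0J.
\]

If $\kappa'$ is largest, we use $\beta$ itself. Since
$u+2\kappa'v=G(2\kappa')$,
\[
 \frac{G_p(2k)}J\le\frac{u+2\kappa v}{u+\kappa v}
 \le\frac{u+2\kappa'v}{u+\kappa'v}\le\frac{G(2\kappa')}{G(\kappa')}\le r_0.
\]

If $k_0$ is largest, then \eqref{eq:foc} gives $1/(uv)=1+2\kappa'<2.43$. So
$\rho\ge1-2.43/p$ by Lemma~\ref{lem:rho}, and
\[
 2\sqrt k=2\sqrt{\rho\kappa}\le r_0\sqrt\rho\,G(\kappa)
 \le\frac{r_0J}{\sqrt\rho}\le\frac{r_0J}{\sqrt{1-2.43/p}}.
\]

In each case $\min\{G_p(2k),2\sqrt k\}\le r_0J/\sqrt{1-2.43/p}$. The infimum of
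$J$ over $\beta$ is $G_p(k)$, which proves the bound. The last assertion
follows from $1.247^2=1.555009<1.55501<1.2489^2\,(1-2.43/800)$.
\end{proof}

\section{Policy parameters and numerical implications}\label{sec:num}

The proof names a lost-sales policy with the factor $r_0$. If
$\alpha\le1/(2k_0)\simeq0.700$, use BS with target
$\lfloor\mu+\beta_{1/\alpha}\sqrt\mu\rfloor$. Otherwise use CO with
$w=\sqrt{2/(\lambda c)}$. At the cutoff, the two normalized policy bounds are
about $1.691$ and $1.690$, and the lower bound is about $1.357$. For dual
sourcing, part~(c) improves on $\sqrt2$ as soon as $p\ge11$. It gives $1.331$
for $p\ge20$ and $1.263$ for $p\ge100$.

\section{Conclusion}

A single stopping time shows that the optimal cost is asymptotically at least
the BS or DI cost at half the lost-sales penalty or express premium. Together
with a monotonicity property of truncated normal laws, this proves the three
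guarantees of Tong and Xu with smaller constants, an explicit backorder
threshold, and no restriction on $\alpha p$.

Two questions are left open. The first is whether the factor $1.247$ holds for
dual sourcing at every backorder penalty. The second is whether the half-price
bound has a counterpart at finite parameter values, where
Lemma~\ref{lem:balance} already holds exactly.

\end{document}
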